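\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dA}{d_{\A}}

\begin{document}

\title[Growth Rates of Algebras]{Growth Rates of Algebras:\\
\vspace{2mm} {\normalsize\rm the optimal bound for pointed cube terms\\
and a gap below linear growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number $\dA(n)$ of generators of $\A^n$.
We show that a pointed $k$-cube term forces $\dA(n)\in O(n^{k-1})$
under an optimal finite generation hypothesis, and that for every finite
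algebra $\dA(n)$ is either at least linear or at most polylogarithmic.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth rate} of an algebra $\A$ is the function $\dA$ whose
value at $n$ is the smallest number of elements needed to generate $\A^n$.
When $\A$ is finite and nontrivial, $\dA$ lies between a logarithmic
function and an exponential one. This paper asks how fast $\dA$ can grow
when $\A$ satisfies given identities, and which orders of magnitude occur
at all. We begin with what is known.

\subsection{Wiegold dichotomy}
In 1974 James Wiegold proved that a nontrivial finite group has
logarithmic growth if it is perfect and linear growth otherwise
\cite{wiegold}. Martyn Quick and Nik Ru\v skuc obtained the same dichotomy
for rings, modules and other classical structures \cite{qr}.
Keith Kearnes, Emil Kiss and \'Agnes Szendrei extended it to finite
algebras with a $0$-pointed cube term \cite{kks2}, and showed that a
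nontrivial finite solvable algebra with a pointed cube term has linear
growth \cite{kks3}.

\subsection{Pointed cube terms}
These terms were introduced in \cite{kks1}. Let $M$ be a $k\times m$
matrix whose entries are variables and $p$ distinct constant symbols, and
in which no column consists entirely of the variable $x$. A term
$F(x_1,\ldots,x_m)$ is a \emph{$p$-pointed $k$-cube term} for $\A$ if,
for some such $M$, the algebra satisfies
\begin{equation}\label{cube}
F(M_{i1},\ldots,M_{im})\approx x\qquad(i=1,\ldots,k).
\end{equation}
A binary term with a two-sided unit is an example with $p=1$ and $k=2$.

An identity is \emph{basic} if each side has at most one occurrence of a
nonnullary function symbol. An algebra \emph{realizes} a set $\Sigma$ of
identities if the symbols of $\Sigma$ can be interpreted by its terms so
that $\Sigma$ holds. The main result of \cite{kks1} is that a set of basic
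identities with finitely many constants restricts the growth rates of the
algebras realizing it exactly when it entails a pointed cube term.
The restriction is supplied by \cite[Theorem~5.2.1]{kks1}: if $p\geq 1$
and $\A^{p+k-1}$ is finitely generated, then $\dA$ is bounded by a
polynomial of degree at most
\[
\frac{\log m}{\log\bigl(2k/(2k-1)\bigr)}.
\]
This number exceeds $(2k-1)\ln m$. For $p\leq 1$ the degree is lowered to
$k-1$, which is shown to be sharp for $p=1$
\cite[Corollary~5.2.4, Theorem~5.3.1]{kks1}.

That paper ends with four problems. Problem~6.1 asks whether a finite
algebra can have growth that is neither $O(\log n)$ nor $\Omega(n)$.
Problems~6.2 and~6.3 raise the same question for $2$-element partial
algebras and for algebras with a unit for a binary term. Problem~6.4 asks
about growth between polynomial and exponential.

\subsection{Switchability}
Hubie Chen connected polynomial growth with quantified constraint
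satisfaction, and considered generating sets made of tuples that change
value only a bounded number of times \cite{chen}; see also \cite{cmmz}.
Dmitriy Zhuk proved that the powers of a finite algebra have generating
sets of this kind unless its growth is exponential \cite{zhuk}.
This settled Problem~6.4. We know of no earlier result that excludes, for
all finite algebras, a range of growth rates between logarithmic and linear.

\subsection{Our work}
For $p\geq 1$ and $k\geq 2$ put
\[
N(p,k)=k-1+\min\{\lceil p/2\rceil,\,k-1\}.
\]
We prove the following.
\begin{enumerate}
\item If $\A$ has a $p$-pointed $k$-cube term and $\A^{N(p,k)}$ is finitely
generated, then $\dA(n)\in O(n^{k-1})$ (Theorem~\ref{cube_thm}).
The degree depends on neither the arity nor the number of constants.
\item Both numbers in (1) are optimal. The power $N(p,k)$ cannot be lowered
for any $p$ and $k$ (Theorem~\ref{hyp_thm}). The degree $k-1$ is attained
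for every set of regular basic identities, with finitely many constants,
whose smallest pointed cube term has $k$ rows (Theorem~\ref{regular_thm}).
\item A nontrivial finite algebra whose growth is not exponential has an
\emph{exponent} $\alpha$, such that $\dA(n)\in\Omega(n^\alpha)$ and
$\dA(n)\in O(n^{\alpha+\varepsilon})$ for all $\varepsilon>0$
(Theorem~\ref{exponent_thm}).
\item The $\varepsilon$ in (3) is needed: growth $\Theta(n^j\log n)$ occurs
for every integer $j\geq 1$ (Theorem~\ref{log_thm}).
\item If $\A$ is any finite algebra and $\dA(n)\notin\Omega(n)$, then
$\dA(n)\in O((\log n)^c)$ for some $c$ (Theorem~\ref{gap_thm}).
\end{enumerate}

Thus no finite algebra has growth like $n/\log n$, $\sqrt n$ or
$2^{\sqrt{\log n}}$. Item (5) reduces Problems~6.1--6.3 of \cite{kks1} to
the value of $c$. It does not close them, because we have not been able to
decide whether $c=1$ is always possible.

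\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, and regard elements of $A^X$ either as
tuples or as functions $X\to A$. The subuniverse generated by $G$ is
$\langle G\rangle$. An algebra is \emph{nontrivial} if it has more than one
element. The base of $\log$ is $2$. The statement $f\in\Omega(g)$ means
that $f(n)\geq\delta g(n)$ for some $\delta>0$ and all large $n$.
Results of \cite{kks1} are numbered as in the arXiv version.

\subsection{Easy estimates}
Our lower bounds use the fact that a generating set must meet every
nonempty set whose complement is a subuniverse. Our upper bounds use the
next lemma.

\begin{lm}\label{pullback}
Let $\theta\colon X\to Y$ be a map of finite sets, and let $\Gamma$
generate $\A^Y$. The tuples in $A^X$ that are constant on the fibers of
$\theta$ form the subuniverse generated by
$\{\gamma\circ\theta\mid\gamma\in\Gamma\}$.
In particular, the tuples that are constant on the cells of a partition
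with at most $N$ cells can be generated by $\dA(N)$ or fewer elements,
and $\dA$ is nondecreasing.
\end{lm}

\begin{proof}
These tuples form the image of the homomorphism $\A^Y\to\A^X$,
$\gamma\mapsto\gamma\circ\theta$.
\end{proof}

The \emph{one-point completion} of a partial algebra is obtained as
follows. Adjoin a new element $\bot$, and let each operation take the value
$\bot$ wherever it was undefined. Then add a binary operation whose value
at $(x,y)$ is $x$ if $x=y$ and is $\bot$ otherwise.

\begin{thm}[{\cite[Theorem~2.2.2, Corollary~3.1.3]{kks1}}]\label{quoted}
\mbox{}
\begin{enumerate}
\item If $\A$ is finite and nontrivial, then
$\log_{|A|}n\leq\dA(n)\leq|A|^n$ for $n>0$.
\item A nontrivial partial algebra has the same growth rate as its
one-point completion.
\end{enumerate}
\end{thm}

\subsection{Zhuk's theorem}
A \emph{switch} of $\wec a\in A^n$ is an index $i<n$ with
$a_i\neq a_{i+1}$. The algebra $\A$ is \emph{$r$-switchable} if every
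$\A^n$ is generated by its tuples with at most $r$ switches.
We include a short proof of the following theorem for completeness.

\begin{thm}[{Zhuk, \cite[Theorem~7]{zhuk}}]\label{zhuk_thm}
If $\A$ is finite and $\dA(n)\notin 2^{\Omega(n)}$, then $\A$ is
$r$-switchable for some $r\geq 1$.
\end{thm}

\begin{proof}
Let $q=|A|$. Since the growth is not exponential, there are $m\geq 1$, a
set $Y$ of size $2m+2q$, and a generating set $\Gamma$ of $\A^Y$ with
$|\Gamma|(1-\frac1{2q})^m<1$.

On a set of size $s\geq 2q$, a function into $A$ is constant on at least
$s(s/q-1)/2$ of the $2$-element subsets. This is at least a fraction
$\frac1{2q}$ of them. So we can choose disjoint pairs
$\{y_1,y_2\},\ldots,\{y_{2m-1},y_{2m}\}$ in $Y$ one at a time, each time
multiplying the number of $\gamma\in\Gamma$ that are constant on none of
the chosen pairs by at most $1-\frac1{2q}$. At the end every
$\gamma\in\Gamma$ is constant on some chosen pair.

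Let $\wec a\in A^n$ have at least $2m$ switches. Define
$\theta\colon[n]\to Y$ by sending the first $2m$ maximal constant runs of
$\wec a$ to $y_1,\ldots,y_{2m}$. Send each remaining coordinate $i$ to one
of $q$ further elements of $Y$, according to the value $a_i$.
By Lemma~\ref{pullback}, $\wec a$ is generated by the tuples
$\gamma\circ\theta$, and each of these has fewer switches than $\wec a$.
By induction $\A$ is $(2m-1)$-switchable.
\end{proof}

\section{Pointed cube terms}

\subsection{Pointed $k$-cube terms enforce growth of degree $k-1$}

\begin{thm}\label{cube_thm}
Let $\A$ have a $p$-pointed $k$-cube term, where $p\geq 1$ and $k\geq 2$.
If $\A^{N(p,k)}$ is finitely generated, then so are all finite powers of
$\A$, and
\[
\dA(n)\leq \dA(2k-1)\binom{n}{k-1}\qquad\text{for all }n\geq k-1.
\]
\end{thm}

As in \cite{kks1}, we apply the $k$ cube identities on $k$ blocks of
coordinates. Instead of halving or otherwise evenly dividing the
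coordinates, we choose the blocks to suit an extremal tuple that has not
been generated. Zhuk uses an extremal tuple in a similar way
\cite[Lemma~5]{zhuk}.

\begin{proof}
Substitute a constant for every variable other than $x$ in (\ref{cube}).
Then each entry of $M$ is $x$ or a constant symbol. Let $P\subseteq A$ be
the set of values of these symbols, so $|P|\leq p$.

\begin{clm}\label{overwrite}
Let $R$ be a subuniverse of $\A^n$, let $\wec a\in A^n\setminus R$, and let
$U_1,\ldots,U_k$ partition $[n]$. There are $\wec b\in A^n\setminus R$ and
a nonempty $J\subseteq[k]$ such that $\wec b$ agrees with $\wec a$ on $U_i$
for $i\notin J$, and $\wec b$ is constant on $U_i$, with value in $P$, for
each $i\in J$.
\end{clm}

\cproof
For $j\in[m]$ let $\wec b_j$ agree with $\wec a$ on $U_i$ if $M_{ij}=x$,
and have the constant value $M_{ij}$ on $U_i$ otherwise. Then
$F(\wec b_1,\ldots,\wec b_m)=\wec a$, so some $\wec b_j$ is not in $R$.
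Take $\wec b=\wec b_j$ and $J=\{i\mid M_{ij}\neq x\}$.
\cqed

\begin{clm}
Every $\A^n$ is finitely generated.
\end{clm}

\cproof
Write $N=N(p,k)$. Let $R$ be generated by $P^n$ together with all tuples
that have at most $N$ distinct entries. Since $[n]$ has finitely many
partitions, Lemma~\ref{pullback} shows that $R$ is finitely generated.

Suppose that $R\neq A^n$. For $\wec a\notin R$ let $j$ and $q$ be the
numbers of distinct entries of $\wec a$ in $A\setminus P$ and in $P$,
respectively. Choose $\wec a$ with $(j,q)$ lexicographically least.
Then $j\geq 1$ and $j+q>N$.

If $j+\lfloor q/2\rfloor\leq k-1$, then $\lfloor q/2\rfloor\leq k-2$, so
$\lceil q/2\rceil\leq\min\{\lceil p/2\rceil,k-1\}$. Adding these estimates
gives $j+q\leq N$, which is false. Hence $j+\lfloor q/2\rfloor\geq k$.
We can therefore group the fibers of $\wec a$ into $k$ cells $U_i$, in such
a way that on each cell $\wec a$ takes either a value outside $P$ or at
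least two values in $P$.

Take $\wec b$ and $J$ from Claim~\ref{overwrite}. If $\wec a$ takes a value
outside $P$ on some $U_i$ with $i\in J$, then $\wec b$ has fewer than $j$
distinct entries outside $P$. Otherwise $j$ is unchanged, while each $U_i$
with $i\in J$ loses at least two values in $P$ and gains at most one, so
$q$ decreases. Both cases contradict the choice of $\wec a$.
\cqed

Now we bound $\dA(n)$. For a $(k-1)$-element set $S\subseteq[n]$, let $B_S$
consist of the tuples that are constant on each maximal interval of
$[n]\setminus S$. There are at most $k$ such intervals, so $B_S$ is
generated by at most $\dA(2k-1)$ elements. It suffices to show that the
subuniverse $R$ generated by all the $B_S$ is $A^n$.

Define the \emph{breaks} $s_1<s_2<\cdots$ of a tuple as follows. Put
$s_0=0$, and let $s_i$ be the least $s\leq n$, if there is one, such that
the tuple is not constant on $\{s_{i-1}+1,\ldots,s\}$. A tuple whose breaks
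all lie in $S$ belongs to $B_S$. So every tuple outside $R$ has at least
$k$ breaks.

Suppose that $R\neq A^n$, and choose $\wec a\notin R$ with
$(s_1,\ldots,s_k)$ lexicographically greatest. Apply Claim~\ref{overwrite} to
\[
U_i=\{s_{i-1}+1,\ldots,s_i\}\quad(i<k),\qquad
U_k=\{s_{k-1}+1,\ldots,n\},
\]
and let $i=\min J$. The tuple $\wec b\notin R$ agrees with $\wec a$ up to
coordinate $s_{i-1}$, so its first $i-1$ breaks are those of $\wec a$.
It is constant on $U_i$, so its $i$-th break is greater than $s_i$.
This contradicts the choice of $\wec a$.
\end{proof}

\subsection{The hypothesis cannot be weakened}

\begin{thm}\label{hyp_thm}
Let $p\geq 1$, $k\geq 2$ and $N=N(p,k)$. There is an algebra $\A$ with a
$p$-pointed $k$-cube term such that $\A^{N-1}$ is finitely generated and
$\A^N$ is not.
\end{thm}

\begin{proof}
We construct a partial algebra on a disjoint union $A=P\cup Y$, where
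$|P|=p$ and $Y$ is countably infinite. The elements of $P$ are named by
constants. Let the columns of $M$ be all vectors in $(P\cup\{x\})^k$ except
$(x,\ldots,x)$. Let $F$ be the partial operation that is defined just where
(\ref{cube}) prescribes its value.

These prescriptions are consistent. Every row contains $x$, so a row
determines the element substituted into it. Suppose that row $i$ with $x=a$
equals row $i'\neq i$ with $x=a'$. Fix $c\in P$. Columns having $(x,c)$ and
$(c,x)$ in these two rows show that $a=c=a'$.

Next, as in \cite[Theorem~3.2.1]{kks1}, fix distinct
$z_1,\ldots,z_{N-1}\in Y$. For each $\wec b\in A^{N-1}$ add the unary
partial operation $z_\ell\mapsto b_\ell$ with domain
$\{z_1,\ldots,z_{N-1}\}$. Then $(z_1,\ldots,z_{N-1})$ generates $\A^{N-1}$.

Put $i=\min\{\lceil p/2\rceil,k-1\}$. Then $2i-1\leq p$, $k-i\geq 1$ and
$N=(k-i)+(2i-1)$. So there are infinitely many $\wec a\in A^N$ with
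distinct entries, of which $k-i$ lie in $Y$ and $2i-1$ lie in $P$.
We show that each of them belongs to every generating set.

Having $N\geq 2$ distinct entries, $\wec a$ is not a value of a nullary or
unary operation. Suppose that $\wec a=F(\wec b_1,\ldots,\wec b_m)$. At each
coordinate the arguments follow some row of $M$. This divides $[N]$ into
cells $U_1,\ldots,U_k$, some possibly empty. On at least $i$ of the cells
$\wec a$ takes no value in $Y$. These cells have at most $2i-1$ elements in
all, so one of them, $U_\rho$, has at most one. Choose $c\in P$ such that
$\wec a$ equals $c$ throughout $U_\rho$. The column with $c$ in row $\rho$
and $x$ elsewhere corresponds to an argument $\wec b_j$ equal to $\wec a$.
Thus $A^N\setminus\{\wec a\}$ is a subuniverse.

Finally, pass to the one-point completion. It has the same growth rate,
and (\ref{cube}) also holds for $x=\bot$, because every row of $M$
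contains $x$.
\end{proof}

\subsection{The degree cannot be lowered}
Theorem~5.3.1 of \cite{kks1} gives one family of algebras for which the
degree $k-1$ is attained. Its argument with supports extends to a large
class of identities. An identity is \emph{regular} if the same variables
occur on its two sides.

\begin{thm}\label{regular_thm}
Let $\Sigma$ be a set of regular basic identities with finitely many
constant symbols. Suppose that $\Sigma$ entails a pointed $k$-cube term,
and that $k$ is least with this property. Then $\dA(n)\in O(n^{k-1})$ for
every finite algebra $\A$ realizing $\Sigma$, and
$d_{\B}(n)\in\Theta(n^{k-1})$ for some finite model $\B$ of $\Sigma$.
\end{thm}

\begin{proof}
Let $\mathbf S$ be the algebra on $\{0,1\}$ in which each constant is $0$
and each other operation is $\max$. It satisfies exactly the regular
identities, so all consequences of $\Sigma$ are regular. It follows that
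$k\geq 2$ and that the cube identities involve a constant.
Theorem~\ref{cube_thm} now gives the upper bound.

The model is a simplified form of the one in \cite[Section~4.2]{kks1}.
Let $\mathbf F$ be the free model of $\Sigma$ on one generator $x$. Let
$C\subseteq F$ be the set of values of the constant symbols, and put
$D=C\cup\{x\}$. The homomorphism $\mathbf F\to\mathbf S$ with $x\mapsto 1$
maps $C$ to $0$, so $x\notin C$. Define $\B$ on $D\cup\{\bot\}$ by letting
an operation agree with that of $\mathbf F$ when the arguments and the
value all lie in $D$, and take the value $\bot$ otherwise.

Consider an identity of $\Sigma$. If one of its variables is assigned
$\bot$, then both sides equal $\bot$, by regularity. Otherwise each side,
being basic, takes its value in $\mathbf F$ if that value lies in $D$, and
takes the value $\bot$ if not. Hence $\B$ is a model of $\Sigma$.

The \emph{support} of $\wec a\in D^n$ is $\{i\mid a_i=x\}$. Fix
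$W\subseteq[n]$ of size $k-1$. Suppose that
$\wec a=f(\wec b_1,\ldots,\wec b_m)$ lies in $D^n$ and has support $W$,
where $f$ is a basic operation. Then all $\wec b_j$ lie in $D^n$, and the
homomorphism to $\mathbf S$ shows that the union of their supports is $W$.
If each of these supports were a proper subset of $W$, the coordinates in
$W$ would give $k-1$ identities making $f$ a pointed $(k-1)$-cube term.
So some $\wec b_j$ has support $W$. Every generating set of $\B^n$
therefore contains a tuple in $D^n$ with support $W$, and
$d_{\B}(n)\geq\binom n{k-1}$.
\end{proof}

Regularity cannot be omitted. For the majority identities $k=3$, yet the
finite algebras realizing them have at most linear growth \cite{kks2}.

\section{The exponent of a finite algebra}

\subsection{Existence of the exponent}
Apart from constant factors, the growth rate of a switchable algebra is
submultiplicative in the following sense.

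\begin{lm}\label{submult}
Let $\A$ be finite and $r$-switchable, where $r\geq 1$, and let
$C=(r+1)|A|^r$. For all $m\geq 2$ and $h\geq 1$,
\[
\dA(m^h)\leq |A|+r\,\dA(Cm)^h.
\]
\end{lm}

\begin{proof}
Index the coordinates by the strings in $[m]^h$, ordered
lexicographically. For $0\leq i\leq h$, an \emph{$i$-block} is the set of
strings with a given prefix of length $h-i$. We identify each $i$-block
with $[m]^i$ by deleting the prefix. An \emph{$i$-pattern} is a map
$\pi\colon[m]^i\to A^r$. Say that $f\colon[m]^h\to A$ \emph{fits} $\pi$ if
\begin{enumerate}
\item[(a)] on each $i$-block, $f$ is constant or equals one of the $r$
components of $\pi$, and
\item[(b)] for each $j$ with $i<j\leq h$, there are at most $r$ $j$-blocks
on which $f$ is nonconstant.
\end{enumerate}
Let $g=\dA(Cm)$.

\begin{clm}
For each $i\leq h$ there is a set $\Pi_i$ of at most $g^i$ $i$-patterns
such that the functions fitting a member of $\Pi_i$ generate $\A^{[m]^h}$.
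\end{clm}

\cproof
Blocks are intervals, so a function with at most $r$ switches fits every
$0$-pattern. This settles the case $i=0$.

Assume that $\Pi_i$ is given and $i<h$. Let $Y$ be the disjoint union of
$[r]\times[m]\times A^r$ and $A$. Since $|Y|\leq Cm$, the algebra $\A^Y$
has a generating set $\Gamma$ of size at most $g$. For $\pi\in\Pi_i$ and
$\gamma\in\Gamma$ define an $(i+1)$-pattern by
\[
\pi^\gamma(u,y)=\bigl(\gamma(1,u,\pi(y)),\ldots,\gamma(r,u,\pi(y))\bigr)
\qquad(u\in[m],\ y\in[m]^i).
\]
Let $\Pi_{i+1}$ consist of all the $\pi^\gamma$.

Suppose that $f$ fits $\pi\in\Pi_i$. List the $(i+1)$-blocks on which $f$
is nonconstant as $D_1,D_2,\ldots$; there are at most $r$ of them. Define
$\theta\colon[m]^h\to Y$ by
\[
\theta(z)=
\begin{cases}
(b,u,\pi(y))&\text{if $z$ is the element $(u,y)$ of $D_b$,}\\
f(z)&\text{if $z$ lies in none of the $D_b$.}
\end{cases}
\]
By (a), $f$ is constant on the fibers of $\theta$, so it is generated by
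the functions $\gamma\circ\theta$. On $D_b$ the function
$\gamma\circ\theta$ is the $b$-th component of $\pi^\gamma$. If $j\geq i+1$
and $f$ is constant on a $j$-block, then so is $\theta$. Hence
$\gamma\circ\theta$ fits $\pi^\gamma$.
\cqed

A function that fits an $h$-pattern is constant or is one of its $r$
components. The case $i=h$ of the claim therefore proves the lemma.
\end{proof}

\begin{thm}\label{exponent_thm}
Let $\A$ be a nontrivial finite algebra with $\dA(n)\notin 2^{\Omega(n)}$.
There is a real number $\alpha\geq 0$ such that
\[
\dA(n)\in\Omega(n^\alpha)\qquad\text{and}\qquad
\dA(n)\in O(n^{\alpha+\varepsilon})\ \text{ for every }\varepsilon>0.
\]
In particular, $\log\dA(n)/\log n$ converges to $\alpha$.
\end{thm}

\begin{proof}
By Theorem~\ref{zhuk_thm}, $\A$ is $r$-switchable for some $r\geq 1$.
We argue as in Fekete's lemma. With $C$ as in Lemma~\ref{submult}, put
\[
\alpha=\inf_{m\geq 2}\frac{\log\dA(Cm)}{\log m}.
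\]
Then $\alpha\geq 0$ by Theorem~\ref{quoted}~(1), and
$\dA(n)\geq\lfloor n/C\rfloor^\alpha$ for $n\geq 2C$.

Given $\varepsilon>0$, choose $m\geq 2$ with
$\dA(Cm)\leq m^{\alpha+\varepsilon}$. If $m^{h-1}<n\leq m^h$, then
Lemma~\ref{submult} gives
\[
\dA(n)\leq|A|+r\,m^{h(\alpha+\varepsilon)}
\leq|A|+r\,(mn)^{\alpha+\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Logarithmic factors}
The next example adds Boolean operations to the partial near unanimity
operations of \cite[Theorem~5.3.1]{kks1}.

\begin{thm}\label{log_thm}
For each integer $j\geq 1$ there is a $4$-element algebra whose growth rate
is $\Theta(n^j\log n)$.
\end{thm}

\begin{proof}
By Theorem~\ref{quoted}~(2) it suffices to find a partial algebra on
$\{0,1,e\}$. Its operations are the following.
\begin{itemize}
\item Boolean meet and complement on $\{0,1\}$, extended only by
$e\cdot e=e$ and $e'=e$.
\item A $(j+2)$-ary operation $F$, defined only by
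$F(x,\ldots,x,0,x,\ldots,x)=x$. Here $x$ is arbitrary and the $0$ may be in
any one place.
\item A $(j+1)$-ary operation $G$, defined in the same way but only for
$x\in\{0,e\}$.
\end{itemize}
Let $n>j+1$. For $W\subseteq[n]$, let $A_W$ be the set of tuples that take
the value $e$ exactly on $W$. It is a Boolean algebra with $n-|W|$ atoms,
so it has a generating set of size $O(\log n)$. Collect such generators for
all $W$ with $|W|\leq j$. There are $O(n^j\log n)$ of them, and we show by
induction on $|W|$ that they generate every $A_W$.

For any partition of $[n]$ into $j+2$ cells, a tuple $\wec a$ is the value
of $F$ at the $j+2$ tuples obtained by setting $\wec a$ to $0$ on one cell.
If $\wec a\in A_W$ and $|W|\geq j+2$, use cells that all meet $W$.
If $|W|=j+1$, use the singletons of $W$ and the complement of $W$. The only
argument not covered by induction is then the tuple that is $e$ on $W$ and
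$0$ elsewhere. It is the value of $G$ at the $j+1$ tuples obtained from it
by changing one $e$ to $0$.

For the lower bound, fix $W$ of size $j$ and distinct $u,v\notin W$. Let
$T=\{\wec a\in A_W\mid a_u\neq a_v\}$. We check that if the value $\wec a$
of an operation lies in $T$, then so does an argument. We may assume that
$a_u=1$ and $a_v=0$. The operation is not $G$, which never takes the value
$1$. For meet and complement the assertion is clear. For $F$, every entry
of every argument is $0$ or is the corresponding entry of $\wec a$. At each
of the $j+1$ coordinates in $W\cup\{u\}$, just one of the $j+2$ arguments
is $0$. So some argument agrees with $\wec a$ on $W\cup\{u\}$, and this
argument lies in $T$.

Thus the generators that lie in $A_W$ must separate the $n-j$ coordinates
outside $W$. Hence $\dA(n)\geq\binom nj\log(n-j)$.
\end{proof}

\section{Sublinear growth}

In this section the coordinates of a power of $\A$ are indexed by a cube
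$\{0,1\}^t$, so its elements are functions of $t$ Boolean variables.
We show that if $\dA$ is sublinear, then every function computed by a deep
decision tree is generated by functions computed by shallower ones.

\subsection{Decision trees}
A \emph{decision tree} on $\{0,1\}^t$ is a rooted binary tree in which each
internal node is labeled by a variable that labels none of its ancestors.
The two children of the node correspond to the two values of the variable.
Each node thus determines a subcube, and the subcubes of the leaves
partition $\{0,1\}^t$. The \emph{level} of a node is its distance from the
root, and the \emph{depth} of the tree is the largest level. The tree
\emph{computes} $f$ if $f$ is constant on the subcube of each leaf.
Let $D(f)$ be the least depth of a tree that computes $f$. Always
$D(f)\leq t$. We describe a tree by saying in which order it reads the
variables.

It is classical that a function with $D(f)<t$ takes each value equally
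often at points of even and of odd weight; see \cite{rv}. So a function
that takes some value exactly once has $D(f)=t$. The next lemma constructs
such a function for which certain prescribed images have smaller depth.
The parity condition is met by the familiar pigeonhole argument on subset
sums.

\begin{lm}\label{gadget}
Let $A$ be a finite set and let $\eta_1,\ldots,\eta_g\colon[n]\to A$, where
$g\geq 1$ and $(n+1)^{g|A|}<2^n$. There are $w\geq 1$, $s_0\in[n]$ and
$\varphi\colon\{0,1\}^w\to[n]$ such that
\begin{enumerate}
\item $\varphi$ takes the value $s_0$ at exactly one point, and
\item $D(\eta_j\circ\varphi)\leq w-1$ for every $j\in[g]$.
\end{enumerate}
The point in {\rm(1)} may be prescribed arbitrarily, with $w$ and $s_0$
unchanged.
\end{lm}

\begin{proof}
To each $X\subseteq[n]$ assign the list of numbers $|X\cap\eta_j^{-1}(a)|$,
for $j\in[g]$ and $a\in A$. There are fewer than $2^n$ lists, so two
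distinct sets have the same list. Deleting their intersection leaves
disjoint sets $S^+$ and $S^-$ with the same list. They have the same size,
so both are nonempty. For each $j$ choose a bijection
$\sigma_j\colon S^+\to S^-$ with $\eta_j(\sigma_j(s))=\eta_j(s)$ for all
$s\in S^+$. Fix $s_0\in S^+$ and $s_*\in S^-$.

The $w$ variables will be
\[
z,\qquad y_s\ \ (s\in S^+\cup S^-),\qquad
x_{j,s}\ \ (j\in[g],\ s\in S^+).
\]
Identify a point of the cube with the set of variables that equal $1$ at
that point. Define
\[
\varphi(\{z,y_s\})=s\quad(s\in S^+),\qquad
\varphi(\{y_s\})=s\quad(s\in S^-).
\]
For $j\in[g]$ and $s\in S^+$, let $\varphi$ take the value $\sigma_j(s)$ at
the four points
\[
\{x_{j,s},z,y_s\},\quad\{x_{j,s},z\},\quad\{x_{j,s}\},\quad
\{x_{j,s},y_{\sigma_j(s)}\}.
\]
At all other points let $\varphi$ take the value $s_*$. Then $s_0$ is taken
only at $\{z,y_{s_0}\}$, so (1) holds.

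Fix $j$. We evaluate $\eta_j\circ\varphi$ while leaving at least one
variable unread. Begin by reading all $x_{i,s}$ with $i\neq j$.

\smallskip\noindent
\emph{Case 1.} (One of these variables, say $x_{i,s}$, equals $1$.)
Read $z$ and the remaining $x$-variables. If a second $x$-variable equals
$1$, then $\varphi=s_*$ and we stop. Otherwise $\varphi$ does not depend on
$y_s$ if $z=1$, and does not depend on $y_{\sigma_i(s)}$ if $z=0$. Read
everything except that variable.

\smallskip\noindent
\emph{Case 2.} (All of these variables equal $0$.)
Read the $y$-variables. If all of them equal $0$, then $\varphi$ does not
depend on $z$, and we read everything except $z$. If at least two of them
equal $1$, then $\varphi=s_*$ and we stop.

It remains to suppose that exactly one of them, $y_u$, equals $1$. Let
$s\in S^+$ be the element with $u\in\{s,\sigma_j(s)\}$. Read $z$.
If $u\in S^+$ and $z=0$, or if $u\in S^-$ and $z=1$, then $\varphi=s_*$ and
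we stop. Otherwise
\[
\varphi=
\begin{cases}
u&\text{if all $x$-variables equal $0$,}\\
\sigma_j(s)&\text{if $x_{j,s}$ is the only $x$-variable equal to $1$,}\\
s_*&\text{in all other cases.}
\end{cases}
\]
Since $\eta_j(u)=\eta_j(\sigma_j(s))$, the value of $\eta_j\circ\varphi$
does not depend on $x_{j,s}$. Read everything except $x_{j,s}$.

\smallskip
This proves (2). Complementing some of the variables moves the point in (1)
wherever we wish, and does not affect (2).
\end{proof}

\subsection{Sublinear growth is polylogarithmic}

\begin{thm}\label{gap_thm}
The following are equivalent for a nontrivial finite algebra $\A$.
\begin{enumerate}
\item $\dA(n)\notin\Omega(n)$.
\item $\dA(n)\in O(n^\beta)$ for some $\beta<1$.
\item There is an integer $c$ such that, for every $t$, the algebra
$\A^{\{0,1\}^t}$ is generated by the functions that depend on at most $c$
variables.
\item $\dA(n)\in O((\log n)^c)$ for some $c$.
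\end{enumerate}
\end{thm}

\begin{proof}
[$(1)\Rightarrow(2)$]
The growth is not exponential, and the exponent given by
Theorem~\ref{exponent_thm} must be less than $1$.

[$(3)\Rightarrow(4)$]
For $t\geq c$ there are at most $\binom tc|A|^{2^c}$ such functions.
Take $t=\lceil\log n\rceil$.

[$(4)\Rightarrow(1)$] This is clear.

[$(2)\Rightarrow(3)$]
By Theorem~\ref{zhuk_thm}, $\A$ is $r$-switchable for some $r\geq 1$.
By (2) we can fix $n$ so large that
\[
\dA(n|A|^2)\cdot|A|^3\cdot\log(n+1)<n.
\]
Put $Y=[n]\times A\times A$, and let $\Gamma$ be a generating set of $\A^Y$
of least size. It is nonempty by Theorem~\ref{quoted}~(1).
The displayed inequality allows us to apply Lemma~\ref{gadget} to the
$|\Gamma||A|^2$ functions
\[
\eta_{\gamma,a,b}\colon[n]\to A,\quad s\mapsto\gamma(s,a,b)
\qquad(\gamma\in\Gamma,\ a,b\in A).
\]
Let $w$ and $s_0$ be as in that lemma, and put
\[
L=|A|w,\qquad h_0=2rL.
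\]
None of these choices depends on $t$. From now on we work in
$\A^{\{0,1\}^t}$.

Suppose that a tree $T$ computes $f$. Call a node of $T$ \emph{live} if $f$
is not constant on its subcube. Live nodes are internal, and their
ancestors are live. Call $f$ \emph{thin for $T$} if every set of pairwise
incomparable live nodes has at most $r$ elements.

\begin{clm}\label{thin}
Every function computed by $T$ is generated by functions that are thin
for $T$.
\end{clm}

\cproof
Order the leaves from left to right. By switchability and
Lemma~\ref{pullback}, it is enough to consider functions computed by $T$
whose sequence of values on the leaves has at most $r$ switches.
The subtree at a live node contains two consecutive leaves with different
values, and incomparable nodes have disjoint subtrees. So these functions
are thin.
\cqed

\begin{clm}\label{reorder}
Let $h\geq h_0$, and let $f$ be thin for a tree $T$ of depth at most $h$.
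There is a decision tree $T^*$ in which every leaf is of one of the
following two kinds.
\begin{enumerate}
\item[(F)] The leaf has level at most $h-1$, and $f$ is constant on its
subcube.
\item[(S)] The leaf has level at most $h-w$. There are $w$ variables not
yet read, a point $\wec e\in\{0,1\}^w$, and $a,b\in A$ such that, on the
subcube of the leaf, $f=b$ when these variables take the values $\wec e$,
and $f=a$ otherwise.
\end{enumerate}
\end{clm}

\cproof
At most $r$ live nodes of $T$ have no live child. Consequently at most
$r-1$ live nodes have two live children. Divide the levels
$0,\ldots,h_0-1$ into $2r$ intervals of length $L$. One interval, say
$\ell,\ldots,\ell+L-1$, contains none of these $2r-1$ or fewer nodes.
Every live node at these levels has exactly one live child. Note that
$\ell+L\leq h$.

The tree $T^*$ begins by following $T$ down to level $\ell$. If it meets a
node that is not live, it stops, and this gives a leaf of kind (F).

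Suppose that it reaches a live node $v_1$ at level $\ell$. There is a
unique path $v_1,\ldots,v_{L+1}$ of live nodes descending from $v_1$. For
$i\in[L]$ let $x_i$ denote the label of $v_i$, let $e_i$ be the value of
$x_i$ that leads to $v_{i+1}$, and let $a_i$ be the constant value of $f$
at the other child of $v_i$. Say that $i$ \emph{deviates} if $x_i\neq e_i$.
On the subcube of $v_1$ we have $f=a_i$, where $i$ is the least index that
deviates. If no index deviates, then $f$ is computed by the subtree at
$v_{L+1}$. That subtree has depth at most $h-\ell-L$ and reads none of
$x_1,\ldots,x_L$.

Since $L=|A|w$, there are $a\in A$ and $I\subseteq[L]$ of size $w$ such
that $a_i=a$ for all $i\in I$. Let $T^*$ read the $x_i$ with
$i\in[L]\setminus I$, and then continue as follows.

\smallskip\noindent
\emph{Case 1.} (Some index $i\notin I$ with $i<\max I$ deviates.)
Read the $x_i$ with $i\in I\setminus\{\max I\}$. The least deviating index
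is now known, so $f$ is determined. We have a leaf of kind (F) at level
$\ell+L-1$.

\smallskip\noindent
\emph{Case 2.} (Some index outside $I$ deviates, and the least such index
$i$ exceeds $\max I$.)
Stop, and put $b=a_i$. The level is $\ell+L-w\leq h-w$.

\smallskip\noindent
\emph{Case 3.} (No index outside $I$ deviates.)
Follow the subtree at $v_{L+1}$ to a leaf of $T$, and let $b$ be the value
of $f$ at that leaf of $T$. The level in $T^*$ is at most
$\ell+(L-w)+(h-\ell-L)=h-w$.

\smallskip
In Cases 2 and 3 no $x_i$ with $i\in I$ has been read. On the resulting
subcube $f=a$ if some $i\in I$ deviates, and $f=b$ otherwise. So these
leaves are of kind (S).
\cqed

\begin{clm}\label{reduce}
If $h\geq h_0$ and $D(f)\leq h$, then $f$ is generated by functions $f'$
with $D(f')\leq h-1$.
\end{clm}

\cproof
By Claim~\ref{thin} we may assume that $f$ is thin for a tree of depth at
most $h$. Take $T^*$ from Claim~\ref{reorder}, and define
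$\theta\colon\{0,1\}^t\to Y$ one leaf at a time. On a leaf of kind (F)
where $f$ has the value $b$, put $\theta=(s_0,b,b)$. On a leaf of kind (S)
put $\theta=(\varphi,a,b)$. Here $\varphi$ is the function given by
Lemma~\ref{gadget}, applied to the $w$ variables of that leaf, and chosen
to take the value $s_0$ at $\wec e$.

Define $\tau\in A^Y$ by $\tau(s,a,b)=b$ if $s=s_0$, and $\tau(s,a,b)=a$
otherwise. Then $f=\tau\circ\theta$. By Lemma~\ref{pullback}, $f$ is
generated by the functions $\gamma\circ\theta$ with $\gamma\in\Gamma$.
Such a function is constant on each leaf of kind (F). On a leaf of kind (S)
it equals $\eta_{\gamma,a,b}\circ\varphi$, so it can be evaluated by
reading at most $w-1$ more variables. Hence $D(\gamma\circ\theta)\leq h-1$.
\cqed

Every function has depth at most $t$. Repeated use of Claim~\ref{reduce}
shows that $\A^{\{0,1\}^t}$ is generated by the functions of depth less
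than $h_0$. By Claim~\ref{thin} we may take the generators to be thin for
trees of depth less than $h_0$. Such a function depends only on the labels
of the live nodes, and there are at most $r$ live nodes at each level.
So (3) holds with $c=rh_0$.
\end{proof}

Together with Theorems~\ref{quoted}, \ref{cube_thm} and~\ref{exponent_thm},
this gives the following picture.

\begin{cor}
If $\A$ is a nontrivial finite algebra, total or partial, then exactly one
of the following holds.
\begin{enumerate}
\item $\dA(n)\in\Omega(\log n)\cap O((\log n)^c)$ for some $c$.
\item There is an $\alpha\geq 1$ such that
$\dA(n)\in\Omega(n^\alpha)\cap O(n^{\alpha+\varepsilon})$ for all
$\varepsilon>0$.
\item $\dA(n)\in 2^{\Theta(n)}$.\qed
\end{enumerate}
\end{cor}

\begin{cor}
A finite algebra with a pointed $2$-cube term has growth rate
$\Theta(n)$ or $O((\log n)^c)$ for some $c$. In particular, this is true
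of a finite algebra with a two-sided unit for some binary term.
\end{cor}

\begin{proof}
Naming an element by a constant changes the growth rate by a bounded amount
\cite[Theorem~2.2.1~(4)]{kks1}, so we may assume that $p\geq 1$.
Theorem~\ref{cube_thm} gives $\dA(n)\in O(n)$. Now apply
Theorem~\ref{gap_thm}.
\end{proof}

\section{Problems}

The number $c$ produced by our proof depends on the algebra, and we have no
example in which it must exceed $1$. By Theorem~\ref{gap_thm}, Problem~6.1
of \cite{kks1} is equivalent to the following question.

\medskip
\noindent
{\bf Problem 6.1.}
Is there a finite algebra whose growth rate is polylogarithmic but not
$O(\log n)$?

\medskip

Every nonnegative integer is the exponent of a finite algebra, and no
number strictly between $0$ and $1$ is.

\medskip
\noindent
{\bf Problem 6.2.}
Is the exponent of a finite algebra always an integer?

\medskip

For algebras with a $0$-pointed cube term, sublinear growth is equivalent
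to perfectness \cite{kks2}. We have no comparable test in general.

\medskip
\noindent
{\bf Problem 6.3.}
Is it decidable whether a finite algebra of finite signature satisfies the
conditions of Theorem~\ref{gap_thm}?

\begin{thebibliography}{9}

\bibitem{cmmz}
C.~Carvalho, F.~Madelaine, B.~Martin, D.~Zhuk,
{\it The complexity of quantified constraints: collapsibility,
switchability and the algebraic formulation}, arXiv:2106.13154.

\bibitem{chen}
H.~Chen,
{\it Quantified constraint satisfaction and the polynomially generated
powers property}, Algebra Universalis {\bf 65} (2011), 213--241.

\bibitem{kks1}
K.~A.~Kearnes, E.~W.~Kiss, \'A.~Szendrei,
{\it Growth rates of algebras, I: pointed cube terms},
J.\ Aust.\ Math.\ Soc.\ (2016); arXiv:1311.2352.

\bibitem{kks2}
K.~A.~Kearnes, E.~W.~Kiss, \'A.~Szendrei,
{\it Growth rates of algebras, II: Wiegold dichotomy}, arXiv:1311.6189.

\bibitem{kks3}
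K.~A.~Kearnes, E.~W.~Kiss, \'A.~Szendrei,
{\it Growth rates of algebras, III: finite solvable algebras},
arXiv:1311.2359.

\bibitem{qr}
M.~Quick, N.~Ru\v skuc,
{\it Growth of generating sets for direct powers of classical algebraic
structures}, J.\ Aust.\ Math.\ Soc.\ {\bf 89} (2010), 105--126.

\bibitem{rv}
R.~L.~Rivest, J.~Vuillemin,
{\it On recognizing graph properties from adjacency matrices},
Theoret.\ Comput.\ Sci.\ {\bf 3} (1976), 371--384.

\bibitem{wiegold}
J.~Wiegold,
{\it Growth sequences of finite groups},
J.\ Austral.\ Math.\ Soc.\ {\bf 17} (1974), 133--141.

\bibitem{zhuk}
D.~Zhuk,
{\it The size of generating sets of powers}, arXiv:1504.02121.

\end{thebibliography}

\end{document}
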